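\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Key}{\mathsf{Key}}
\newcommand{\Tag}{\mathsf{Tag}}

\title{The Exact Limits of Anonymous Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A sender wants to publish a message through a public conversation without
revealing that she is its source. The other participants speak at random, and
anyone can run the algorithm that reads the message off the transcript. We
determine how long her anonymity can last. With $h$ rounds of conversation and an
observer who runs the algorithm $q$ times, the smallest achievable distinguishing
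advantage is $\Theta(\min\{1,\sqrt q/h\})$, for any number of participants. The
attack applies to every protocol, and a protocol in the ideal-obfuscation model
matches it. For long messages and a fixed number of participants, $O(h^2)$ runs
identify the sender with any fixed confidence, up to the protocol's own error
probability. For an observer without a time limit, we lower the upper bound in the
two-player cryptogenography problem from $0.3672$ to $(2-e^{-1/2})/4<0.3484$.
\end{abstract}

\section{Introduction}

Tools for anonymous communication usually depend on helpers, such as relays,
servers or fellow users who share keys. A whistleblower may have nobody to trust.
Agrikola, Couteau and Maier (2022) ask whether she can do without helpers. In an
\emph{anonymous transfer}, she embeds her message in a conversation with people
who are unaware of the protocol. Everyone sees who said what. A public algorithm
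recovers the message from the transcript, and yet it should be hard to tell which
speaker put it there.

Such anonymity cannot be permanent. Quach, Tyner and Wichs (2023) show that some
polynomial amount of work exposes the sender in every protocol. On the other hand,
the protocol of Agrikola, Couteau and Maier resists observers whose work is
somewhat less than quadratic in the number of rounds. The general attack costs a
larger polynomial, so these results leave open how much protection a conversation
of a given length can offer.

Two difficulties stand in the way of a sharp answer. Firstly, the sender can
spread her influence thinly, so that measuring the effect of each single word is
expensive. Secondly, the protocol can give innocent words large random effects,
which swamp her total influence.

This paper settles the question up to constant factors. The model has $N$ parties
who each speak once in each of $h$ rounds. We measure the observer's effort by the
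number $q$ of times he runs the reconstruction algorithm.

Theorem \ref{thm:attack} gives an observer with advantage
$\Omega(\min\{1,\sqrt q/h\})$ against every protocol. He never tries to measure
the effect of a particular word. He takes a majority of very noisy votes, each of
which costs two runs. The votes are based on a concave score, under which large
random effects count in favour of an innocent speaker.

Theorem \ref{thm:protocol} shows that this is optimal. It presents a protocol with
negligible error in which every observer has advantage $O(\sqrt q/h)$, up to a
negligible term. Corollary \ref{cor:tight} combines the two bounds. In particular,
quadratic protection is the most that any protocol can give, under any
cryptographic assumption, and additional bystanders do not help.

Theorem \ref{thm:identify} shows that quadratic effort also suffices to name the
sender among all parties with high confidence. Finally, Proposition
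\ref{pro:crypto} concerns an observer with unlimited time. It removes almost two
thirds of the gap between the known bounds for two-player cryptogenography. It
does not determine the exact value of that game.

\paragraph{Related Literature.}
The model of \textbf{anonymous transfer} is due to Agrikola, Couteau and Maier
(2022). Our protocol takes its architecture from theirs: the sender authenticates
successive prefixes of the conversation, and an obfuscated program accepts with a
probability that grows with the number of authentic words. We add an acceptance
schedule that gives the sharp bound for every $q$ together with negligible error.

The closest work on \textbf{attacks} is Quach, Tyner and Wichs (2023). They track
the probability that a random continuation of the conversation decodes to the
message, and they blame the party responsible for most of its multiplicative
growth. We use the same probabilities, and Lemma \ref{lem:innocent} is a version
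of their supermartingale argument. Their attack estimates the probabilities one by
one. We use scores that have bounded unbiased estimators, so that errors cancel
across rounds. They also show that an observer as fast as the honest parties has
advantage $\Omega(1/h)$, which is the case of constant $q$ in Theorem
\ref{thm:attack}. Turning coin flips into unbiased estimates of a function of the
coin's bias is a standard device; see Keane and O'Brien (1994).

\textbf{Cryptogenography} was introduced by Brody, Jakobsen, Scheder and Winkler
(2014). For two players they bound the optimal success probability between $1/3$
and $3/8$. Doerr and K\"unnemann (2016) improve these bounds to $0.3384$ and
$0.3672$. Both upper bounds come from separately concave functions. We use that
method with a new function.

The proofs below are self-contained and use no result of these papers.

\section{Model}

\subsection{Environment}

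There are $N\ge2$ parties and $h$ rounds. In each round the parties $1,\dots,N$
speak in this order, and each utters one word in $\{0,1\}^w$. The transcript is
$x=(x_1,\dots,x_T)$ with $T=Nh$.

A protocol consists of a random public setup, a sending algorithm, and a
reconstruction algorithm $\Rec$. The setup may be a string or a collection of
oracles. One party is the \emph{sender}. She holds a message $m$ from a finite set
$M$ with $|M|\ge2$. Her words may depend on $m$, the setup, her private coins and
all earlier words.\footnote{Simultaneous speech is the special case in which she
ignores the current round, so our attacks cover it.} All other parties are
\emph{innocent}: their words are uniform and independent of everything that came
before.

The algorithm $\Rec$ is public. It maps the setup and a transcript to an element
of $M\cup\{\bot\}$. We take it to be deterministic. If it uses coins, the observer
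draws them once and we regard them as part of the setup.

\subsection{Observers, correctness, anonymity}

The protocol has \textbf{error} $\varepsilon$ if
$\Pr[\Rec(x)=m]\ge1-\varepsilon$ for every sender and every $m$. Write
\[
\gamma=1-\varepsilon-1/|M|
\]
for its edge over blind guessing. We assume $\gamma>0$.

An \textbf{observer} sees the setup, the transcript and the message, and may run
$\Rec$ on transcripts of his choice. Each run is a \emph{call}. For two parties
$A\ne B$ and a message $m$, his \textbf{advantage} is
\[
\big|\Pr[\text{he names }A\mid A\text{ sends }m]
-\Pr[\text{he names }A\mid B\text{ sends }m]\big|.
\]
Our attacks use $\Rec$ as a black box and otherwise do little more than draw
random words. They therefore apply whatever assumptions the protocol rests on.

\subsection{Examples}

\paragraph{Example 1: A single word.}
The sender encrypts $m$ in her first word, and $\Rec$ decrypts each party's first
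word. The observer replaces $A$'s first word by a random one and checks whether
the message disappears. One call suffices. \hfill\#

\paragraph{Example 2: A linear schedule.}
Let $N=2$. Each of the sender's words authenticates the conversation so far. If
$\Rec$ finds $n$ authentic words, it outputs $m$ with probability $n/h$, using
hidden pseudorandom coins. A single word now matters little. However, the observer
can re-randomise the last word of the transcript. If party 1 is the sender, the
output remains $m$. If party 2 is the sender, it fails with probability $1/h$. So
$O(h)$ calls suffice. \hfill\#

\section{Updating and the contribution of a party}

Given the setup, let $p_t$ be the probability that $\Rec$ outputs $m$ when
$x_1,\dots,x_t$ is completed by uniform words. One call on a random completion
gives a coin flip with bias $p_t$.

The values of $p_0$ for different messages sum to at most one. We can therefore
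fix, for all our attacks, a message $m$ with $\E p_0\le1/|M|$. Whoever sends it,
$p_T\in\{0,1\}$ and $\E p_T\ge1-\varepsilon$.

For a \emph{score} $\psi:[0,1]\to\mathbb R$, define the \emph{contribution} of
party $j$ and the total progress by
\[
D_j=\sum_{t:\ j\text{ speaks at }t}\big(\psi(p_t)-\psi(p_{t-1})\big),
\qquad
L=\sum_{j=1}^N D_j=\psi(p_T)-\psi(p_0).
\]
With a linear score, an innocent contribution has mean zero, but nothing bounds
its variance independently of $h$. Sufficient concavity controls its upper tail.

\begin{Lem}\label{lem:innocent}
Suppose that $e^{\lambda\psi}$ is concave for some $\lambda>0$. If $S$ is the
sender and $a_j\in[0,\lambda]$ for all $j\ne S$, then
\[
\E\exp\Big(\sum_{j\ne S}a_jD_j\Big)\le1 .
\]
\end{Lem}

\begin{proof}
Let an innocent party $j$ speak at time $t$. Conditional on the setup, the
sender's coins and the earlier words, $p_t$ has mean $p_{t-1}$. The function
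$e^{a_j\psi}=(e^{\lambda\psi})^{a_j/\lambda}$ is concave. By Jensen's inequality,
$\exp\big(a_j(\psi(p_t)-\psi(p_{t-1}))\big)$ has conditional mean at most one. The
running product of these factors is thus a supermartingale that starts at one.
\end{proof}

For smooth $\psi$, the hypothesis reads $\lambda\psi'^2+\psi''\le0$. It holds for
the logarithm, which has no bounded unbiased estimator. Our attacks use
polynomials.

\section{Two suspects}

\begin{Thm}\label{thm:attack}
For every protocol, all parties $A\neq B$ and every $q\ge2$, there is an observer
who makes at most $q$ calls and has advantage at least
\[
\frac{\gamma}{112}\,\min\Big\{\frac{\sqrt q}{h},\ \gamma\Big\}.
\]
\end{Thm}

The observer uses the score $\psi(p)=p-\gamma p^2/2$. Two calls produce a bit with
mean $\psi(p_s)$, for any position $s$. The difference $Z=D_A-D_B$ is a signed sum
of $4h$ terms $\psi(p_s)$. By picking one term at random, he obtains a vote in
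$\{-1,1\}$ with mean $Z/(2h)$. He names $A$ if a majority of independent votes is
positive.

If $A$ is the sender, $Z$ need not be positive with high probability. Lemma
\ref{lem:innocent} yields only that $\E e^{-\kappa Z}$ is bounded away from one,
for a suitable $\kappa>0$. This is enough because the expected outcome of the
majority vote lies above an exponential function of $Z$ that has the same slope at
zero. For $n$ votes this slope is of order $\sqrt n/h$.

\subsection{A protocol that meets the bound}

Example 2 fails because a change in a probability is easiest to detect near $0$
and $1$. The classical arcsine transformation removes this effect: the Hellinger
distance between coins with biases $\sin^2\phi$ and $\sin^2\phi'$ depends only on
$\phi-\phi'$, for angles in $[0,\pi/2]$.

Like Agrikola, Couteau and Maier, we model obfuscated programs as oracles. Let
$h\ge2$, let $k$ be a security parameter, and put
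\[
M=\{0,1\}^\ell,\qquad w=k+\ell,\qquad \theta=\frac{\pi}{2(h-1)} .
\]
The setup draws a random permutation $\Key$ of $\{0,1\}^w$, a random function
$\Tag$ with values in $\{0,1\}^w$, and a random function $F$ from transcripts to
$[0,1)$.\footnote{Computing $F$ and the acceptance probabilities to $k$ bits adds
$O(q2^{-k})$ to the bound below.} Everyone may query $\Key$, $\Tag$ and $\Rec$.
Only $\Rec$ has access to $\Key^{-1}$ and $F$.

\emph{Sending.} The sender draws $r\in\{0,1\}^k$ and sets $y=(r,m)$. Her first
word is $\Key(y)$. At each of her later positions $t$ she says
$\Tag(y,x_1,\dots,x_{t-1})$.

\emph{Reconstruction.} For each party $j$, $\Rec$ computes the key
$y_j=\Key^{-1}(x_j)$. It tests $j$'s words from round 2 onwards against
$\Tag(y_j,x_1,\dots,x_{t-1})$, and lets $n_j$ be the number that pass before the
first failure. It selects the party $j$ with the largest count, breaking ties by
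index. It outputs the message part of $y_j$ if $F(x)<\sin^2(\theta n_j)$, and
$\bot$ otherwise.

\begin{Thm}\label{thm:protocol}
This protocol has error at most $N2^{-w}$. Every observer who makes at most $q$
calls to $\Rec$ and at most $Q$ queries to $\Key$ and $\Tag$ has advantage at most
\[
\frac{\pi\sqrt q}{2(h-1)}+O\Big(\big(Q+N(q+1)\big)^2\,2^{-k}\Big).
\]
\end{Thm}

The observer can only cut the conversation at some point and continue it
differently. Wherever he cuts, any two parties have spoken equally often, up to
one word. Each call therefore shows him a coin whose angle differs by at most
$\theta$ between the two hypotheses.

The two theorems together give the optimal level of anonymity.

\begin{Cor}[Optimal anonymity]\label{cor:tight}
Let $h\ge2$, $N\ge2$ and $q\ge2$. Among protocols with error at most $1/4$ in the
ideal-obfuscation model, the smallest achievable advantage against observers with
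$q$ calls is $\Theta(\min\{1,\sqrt q/h\})$, up to a term that is negligible for
polynomially bounded observers. The constants are absolute.
\end{Cor}

Here $\gamma\ge1/4$, so the lower bound follows from Theorem \ref{thm:attack}.
Holding the advantage below a small $\delta$ thus takes $\Theta(\sqrt q/\delta)$
rounds, however many people take part.

\section{Identifying the sender}

\subsection{Many suspects}

Theorem \ref{thm:attack} reaches a constant advantage between two given suspects.
When the message is long enough not to appear by chance, the same order of effort
singles out the sender.

\begin{Thm}\label{thm:identify}
Let $0<\delta<1$ and $K=\lceil e^3(4N/\delta)^8\rceil$. For every protocol with
$|M|\ge4K/\delta$, there are a message $m$ and an observer who makes
$O(h^2NK\log^3K)$ calls such that, whichever party sends $m$, the observer names
her with probability at least $1-\varepsilon-\delta$.
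\end{Thm}

The score is now the series for $\log p$, truncated after $K$ terms. To estimate
it, the observer draws random completions until one of them decodes to $m$, giving
up after $K$ attempts. The number of failures yields an unbiased estimate of
absolute value at most $1+\ln K$. He estimates every party's contribution in this
way and names the party with the largest. By Theorem \ref{thm:protocol}, the
factor $h^2$ cannot be improved.

\subsection{An unbounded observer}

With unlimited time, the observer learns a great deal but can still be misled with
constant probability. Two-player cryptogenography asks how often. One of two
players $A$ and $B$, chosen uniformly, receives a uniform secret bit. They talk
publicly for finitely many rounds, using private randomness, and a function of the
transcript is announced as the output. The observer knows the protocol and then
accuses one player. The players win if the output equals the secret and the
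accusation is wrong.

\begin{Pro}\label{pro:crypto}
In every two-player cryptogenography protocol, the players win against the best
observer with probability at most
\[
\frac{2-e^{-1/2}}{4}=0.34836\ldots
\]
\end{Pro}

The proof follows the idea of Section 3. We consider the conversation in which
both players act as if they were innocent, and we find a function of the
likelihood ratios that neither player's words can raise in expectation.

\section{Concluding remarks}

A conversation of $h$ rounds can protect a sender against the order of $h^2$ runs
of the reconstruction algorithm, and no more. A concave quadratic score and a
majority vote attain the optimal advantage at every budget.

Three questions remain. The matching protocol needs ideal obfuscation, and we do
not know whether standard assumptions suffice. The dependence on $N$ and $\delta$
in Theorem \ref{thm:identify} is polynomial, and we have not optimised it.
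Finally, the value of two-player cryptogenography is now known to lie between
$0.3384$ and $0.3484$, but it is still undetermined.

\appendix
\section*{APPENDIX}
\section{Proofs}

\subsubsection*{Proof of Theorem \ref{thm:attack}}

Let $\psi(p)=p-\gamma p^2/2$, $Z=D_A-D_B$ and $\kappa=\gamma/8$. On $[0,1]$ we
have $0\le\psi\le1$, $0\le\psi'\le1$ and $\psi''=-\gamma$. Hence Lemma
\ref{lem:innocent} applies with $\lambda=\gamma$. We proceed in three claims.

\begin{Claim}\label{cl:moment}
If $A$ is the sender, then $\E e^{-\kappa Z}\le1-\gamma^2/32$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:moment}.}
We have $Z=L-W$, where $W=D_B+\sum_{j\ne A}D_j$. In $2\kappa W$, each innocent
contribution has a coefficient in $[0,4\kappa]\subset[0,\gamma]$, and $D_A$ does
not appear. So $\E e^{2\kappa W}\le1$.

Next, $|L|\le1$ and
\[
\E L\ge(1-\varepsilon)(1-\gamma/2)-1/|M|\ge\gamma/2 .
\]
Since $e^u\le1+u+u^2$ for $|u|\le1$,
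\[
\E e^{-2\kappa L}\le1-\kappa\gamma+4\kappa^2=1-\gamma^2/16 .
\]
The Cauchy--Schwarz inequality now gives
\[
\E e^{-\kappa Z}\le\big(\E e^{-2\kappa L}\big)^{1/2}\big(\E e^{2\kappa W}\big)^{1/2}
\le1-\gamma^2/32 .
\]

\begin{Claim}\label{cl:vote}
Given the setup and the transcript, two calls produce a vote $Y\in\{-1,1\}$ with
mean $Z/(2h)$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:vote}.}
By definition, $Z=\sum_{i=1}^{4h}\sigma_i\psi(p_{s_i})$ for known positions $s_i$
and known signs $\sigma_i$ with $\sum_i\sigma_i=0$. Choose $i$ uniformly. Run
$\Rec$ on two independent completions of $x_1,\dots,x_{s_i}$, and let $I_1,I_2$
indicate the output $m$. Let $J$ be an independent bit with mean $\gamma/2$. Then
$I=I_1(1-I_2J)$ is a bit with mean $\psi(p_{s_i})$. The vote $Y=\sigma_i(2I-1)$
has mean $2Z/(4h)$.

\medskip
For odd $n=2r+1$, let $g(\mu)$ be the expected majority of $n$ independent votes
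with mean $\mu$. Differentiating the binomial tail gives
\[
g'(\mu)=a(1-\mu^2)^r,\qquad a=n\binom{2r}{r}4^{-r}.
\]
The number $a$ is the mean absolute value of a sum of $n$ fair signs, so
$a\le\sqrt n$. The bound $\binom{2r}{r}4^{-r}\ge1/(2\sqrt r)$ for $r\ge1$ gives
$a\ge\sqrt n/2$, and this also holds for $n=1$.

\begin{Claim}\label{cl:majority}
Let $\nu>0$, and suppose that $n=1$ or $n\le\nu^2$. Then for all $\mu\in[-1,1]$,
\[
g(\mu)\ge f(\mu):=\frac a\nu\big(1-e^{-\nu\mu}\big).
\]
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:majority}.}
We always have $f(\mu)\le a\mu$. If $n=1$, then $g(\mu)=a\mu$. If $\mu\le0$, then
$g(\mu)\ge a\mu$, because $g(0)=0$ and $g'\le a$.

It remains to treat $\mu\in[0,1]$ with $n\le\nu^2$. On $[0,1)$, the derivative
$g'-f'$ has the sign of $r\ln(1-\mu^2)+\nu\mu$. This function is concave and
vanishes at zero. So $g-f$ is first nondecreasing and then nonincreasing, and its
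minimum is at an endpoint. It equals $0$ at $\mu=0$. At $\mu=1$ it is at least
$1-a/\nu\ge0$.

\medskip
Now put $\nu=2h\kappa=\gamma h/4$, and let $n$ be the largest odd integer not
exceeding $\max\{1,\min\{q/2,\nu^2\}\}$. The observer draws $n$ independent votes
and names $A$ if their majority is positive. He makes $2n\le q$ calls.

With $\mu=Z/(2h)$ we have $\nu\mu=\kappa Z$. If $A$ is the sender, the three claims
give
\[
\E g(\mu)\ge\frac a\nu\cdot\frac{\gamma^2}{32}=\frac{a\gamma}{8h}
\ge\frac{\gamma\sqrt n}{16h}.
\]
Exchanging $A$ and $B$ changes the sign of $Z$, and $g$ is odd. So if $B$ is the
sender, $\E g(\mu)\le-\gamma\sqrt n/(16h)$. The observer names $A$ with
probability $(1+\E g(\mu))/2$, so his advantage is at least $\gamma\sqrt n/(16h)$.
Finally, $n\ge\frac13\min\{q/2,\nu^2\}$ implies
$\sqrt n\ge\frac17\min\{\sqrt q,\gamma h\}$. \qed

\subsubsection*{Proof of Theorem \ref{thm:protocol}}

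On the real transcript the sender's count is $h-1$, and $\sin^2(\theta(h-1))=1$.
An innocent party's word in round 2 passes the test with probability $2^{-w}$.
This proves the error bound.

For anonymity, fix $m$. For a party $S$, let $n_S(t)$ be the number of positions
in $\{N+1,\dots,t\}$ at which $S$ speaks. Define an \emph{ideal experiment}
$\mathcal I_S$ as follows. The transcript $x$ is uniform. New queries to $\Key$
and $\Tag$ receive independent uniform answers. A word is \emph{registered} once
the observer has received it from $\Key$, and its key is then the input of the
first such query. A call $\Rec(x')$ is answered in one of two ways.
\begin{enumerate}
\item[(a)] Suppose $x'$ and $x$ have the same first round, and let $t$ be the
length of their longest common prefix. The answer is $m$ if
$F(x')<\sin^2(\theta n_S(t))$, and $\bot$ otherwise.
\item[(b)] Otherwise, parties whose first word in $x'$ is registered get their
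counts from $\Tag$ as in the protocol. All others get count zero. The usual output
rule is then applied.
\end{enumerate}
In case (b), a selected party with count zero leads to the output $\bot$, so no
key of an unregistered word is needed.

\begin{Claim}\label{cl:ideal}
Let $R=Q+N(q+1)$. The observer's view when $S$ sends $m$ is within total variation
distance $O(R^22^{-k})$ of his view in $\mathcal I_S$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:ideal}.}
Sample the real oracles lazily. The table of $\Key$ starts with the sender's key
$(r,m)$ and her first word. Any other unregistered word receives a uniform key
when it first occurs in the first round of $x$ or of a call. We call all these
keys \emph{hidden}. The table has at most $R$ entries. The sender's later words
are values of $\Tag$ at distinct arguments, so they are independent and uniform.

In a call $x'$, say that a position is \emph{genuine} if it belongs to $S$, lies
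after round 1, and is within the common prefix of $x'$ and $x$. Draw all keys and
words independently, and couple the real and ideal experiments until one of the
following events occurs.
\begin{enumerate}
\item[(i)] Two entries of the table of $\Key$ have the same key or the same word.
This includes a query to $\Key$ at a hidden key, and a coincidence among the
first-round words of $x$.
\item[(ii)] The observer queries $\Tag$ at a hidden key.
\item[(iii)] In some call, a party with a hidden key passes the test at its first
position after round 1 that is not genuine.
\end{enumerate}
In the absence of (i), independent sampling agrees with sampling a permutation. In
the absence of all three events, a party with a hidden key passes exactly at its
genuine positions. In case (a) all keys are hidden, the count of $S$ is $n_S(t)$,
and the other counts are zero. In case (b) no position is genuine. So the two
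experiments give the same answers.

It suffices to bound the probabilities of the three events in the ideal
experiment. There, the view is independent of the hidden keys. Each hidden key
takes any given value with probability at most $2^{-k}$, and each new answer of
$\Key$ is uniform. Events (i) and (ii) therefore have probability $O(R^22^{-k})$.

For (iii), assume that (i) and (ii) have not occurred, and consider the argument
of $\Tag$ in the test. If it is one that the sender used, then the position
belongs to $S$ and the preceding words agree with $x$. As the position is not
genuine, the word differs from hers and fails. Otherwise the value of $\Tag$ is
uniform and independent of the view. So (iii) adds at most $Nq2^{-w}$.

\begin{Claim}\label{cl:affinity}
The views in $\mathcal I_A$ and $\mathcal I_B$ are within total variation distance
$\theta\sqrt q$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:affinity}.}
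We may assume that the observer never repeats a call. Condition on his coins and
on all randomness except the values of $F$ at transcripts of type (a). This
randomness has the same law in both experiments. Every call of type (a) then
returns an independent coin flip, with bias $\sin^2(\theta n_A(t))$ in
$\mathcal I_A$ and $\sin^2(\theta n_B(t))$ in $\mathcal I_B$.

The affinity of two distributions $P,P'$ is $\sum_z\sqrt{P(z)P'(z)}$. For these
two coins it equals $\cos\big(\theta(n_A(t)-n_B(t))\big)$. This is at least
$\cos\theta$, because $|n_A(t)-n_B(t)|\le1$. The bound holds after every history.
By induction on the number of calls, the two views have affinity at least
$\cos^q\theta$.

By Cauchy--Schwarz, distributions with affinity $\rho$ are within total variation
distance $\sqrt{1-\rho^2}$. Here
\[
\sqrt{1-\cos^{2q}\theta}\le\sqrt q\,\sin\theta\le\theta\sqrt q .
\]
The theorem follows from Claims \ref{cl:ideal} and \ref{cl:affinity} and the
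triangle inequality. \qed

\subsubsection*{Proof of Theorem \ref{thm:identify}}

Let $H_i=\sum_{l=1}^i1/l$, with $H_0=0$, and use the score
\[
\psi(p)=-\sum_{i=1}^K\frac{(1-p)^i}{i}.
\]
With $u=1-p$, we have $\psi'=\sum_{i=0}^{K-1}u^i$ and
$-\psi''=\sum_{i=1}^{K-1}iu^{i-1}$. Grouping the terms of $\psi'^2$ by the larger
of their two indices gives
\[
\psi'^2\le\sum_{i=0}^{K-1}(2i+1)u^i\le1+3\sum_{i=1}^{K-1}iu^{i-1}\le-4\psi'' .
\]
So Lemma \ref{lem:innocent} applies with $\lambda=1/4$.

\emph{The sender's contribution is the largest.} Let $\Lambda=4\ln(4N/\delta)$, so
that $\ln K\ge2\Lambda+3$. By Markov's inequality, $p_0\le1/K$ except with
probability $K/|M|\le\delta/4$. In that case $(1-p_0)^i\ge1-i/K$, and hence
\[
\psi(p_0)\le1-H_K\le1-\ln K .
\]
Also $\psi(p_T)=0$ except with probability $\varepsilon$. Outside these two
events, $L\ge2\Lambda+2$.

By Lemma \ref{lem:innocent} and Markov's inequality, each innocent contribution
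exceeds $\Lambda$ with probability at most $e^{-\Lambda/4}=\delta/(4N)$. The same
holds for the sum of all innocent contributions. These are $N$ events in total.
Thus, except with probability $\varepsilon+\delta/2$, every innocent party has
$D_j\le\Lambda$ and the sender has $D_S\ge\Lambda+2$.

\emph{The contributions can be estimated.} Fix a position $s$. Run $\Rec$ on up to
$K$ independent completions of $x_1,\dots,x_s$, and let $G\le K$ be the number of
failures before the first output $m$. Then $\Pr[G\ge i]=(1-p_s)^i$ for $i\le K$,
so $-H_G$ has mean $\psi(p_s)$.

Choose one of party $j$'s positions $t$ uniformly, apply this estimator at $t$ and
at $t-1$, and multiply the difference by $h$. The result has mean $D_j$, lies in
$[-hH_K,hH_K]$, and costs at most $2K$ calls. Average
\[
n=\big\lceil2h^2H_K^2\ln(4N/\delta)\big\rceil
\]
independent copies. By Hoeffding's inequality, the error is at least one with
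probability at most $2\exp\big(-n/(2h^2H_K^2)\big)\le\delta/(2N)$.

Hence, except with probability $\varepsilon+\delta$, all $N$ errors are below one
and the sender has the largest estimate. The number of calls is at most
$2KNn=O(h^2NK\log^3K)$. \qed

\subsubsection*{Proof of Proposition \ref{pro:crypto}}

For a partial transcript, let $x_\emptyset,x_0,x_1$ be the products of the
probabilities with which $A$ sends her messages in it when she holds no secret,
the bit $0$, or the bit $1$. Define $y_\emptyset,y_0,y_1$ likewise for $B$.

Consider a complete transcript with output $b$. It occurs together with the secret
$b$ with probability $x_by_\emptyset/4$ when $A$ is the holder, and
$x_\emptyset y_b/4$ when $B$ is. The observer accuses the player with the larger
of these two numbers. The transcript thus contributes
$\frac14\min\{x_by_\emptyset,x_\emptyset y_b\}$ to the winning probability. This
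is zero if $x_\emptyset y_\emptyset=0$.

Let $\E_\emptyset$ refer to the conversation in which neither player holds a
secret, so that a transcript has probability $x_\emptyset y_\emptyset$. Put
$\alpha_b=x_b/x_\emptyset$ and $\beta_b=y_b/y_\emptyset$. The winning probability
is at most
\[
\tfrac14\,\E_\emptyset\max_{b\in\{0,1\}}\min\{\alpha_b,\beta_b\},
\]
evaluated at the end of the conversation. Initially $\alpha=\beta=(1,1)$. When $A$
speaks, $\beta$ is unchanged and neither coordinate of $\alpha$ rises in
conditional expectation. The same holds with the roles reversed.

Let $\rho=e^{1/2}$, and define for nonnegative arguments
\begin{align*}
P(u,v)&=\int_0^\rho\frac{(s-u)_+\,(s-v)_+}{s}\,\mathrm ds,\\
\Phi(\alpha,\beta)&=\frac{\rho^2+\alpha_0\beta_0+\alpha_1\beta_1
-P(\alpha_0,\beta_1)-P(\alpha_1,\beta_0)}{2\rho}.
\end{align*}
The function $P$ is convex and nonincreasing in each argument. Hence $\Phi$ is
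nondecreasing in all four coordinates, concave in $\alpha$ for fixed $\beta$, and
concave in $\beta$ for fixed $\alpha$. By Jensen's inequality, $\Phi(\alpha,\beta)$
is a supermartingale under $\E_\emptyset$.

Since $P(u,0)=P(0,u)=(\rho-u)_+^2/2$,
\[
\Phi\big((u,0),(u,0)\big)=\frac{\rho^2+u^2-(\rho-u)_+^2}{2\rho}
\ge\frac{\rho^2+u^2-(\rho-u)^2}{2\rho}=u .
\]
By monotonicity, $\Phi(\alpha,\beta)\ge\min\{\alpha_0,\beta_0\}$. By symmetry,
$\Phi(\alpha,\beta)\ge\min\{\alpha_1,\beta_1\}$. The winning probability is
therefore at most $\Phi\big((1,1),(1,1)\big)/4$.

Finally, $P(1,1)=(\rho^2-1)/2-2(\rho-1)+\ln\rho$ and $\ln\rho=1/2$, so
\[
\Phi\big((1,1),(1,1)\big)=\frac{4\rho-1-2\ln\rho}{2\rho}=2-e^{-1/2}.
\]
This is the stated bound. \qed

\end{document}
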